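\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\begin{center}
{\bfseries BOUNDS ON THE QUENCHING OF HARD JETS AND HEAVY QUARKS\\
IN QUARK-GLUON PLASMA TO ALL ORDERS IN OPACITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.95\textwidth}
\centerline{\bf Abstract}
We derive exact inequalities for parton energy loss by soft medium-induced radiation. They
hold at any opacity and for any elastic rate that decreases with momentum transfer. For an
expanding elliptic plasma, the suppression at one impact parameter bounds the suppression at
another from both sides, with no reference to the coupling or the screening mass. The
quenching exponent of a heavy quark never exceeds twice that of a massless quark, and the
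constant two is the best possible. Successive orders in opacity give alternating upper and
lower bounds on the massless exponent.
\end{minipage}
\end{center}

\section{Introduction}

Hard partons are created in the first instants of a nuclear collision and then cross the
quark-gluon plasma. Their energy loss is one of the main diagnostics of this matter. To use it,
one needs to know which features of the observed suppression follow from the radiation
mechanism itself, and which depend on the model chosen for the medium.

Lokhtin~\cite{lokhtin} considered two such diagnostics for the LHC. He found numerically that
mean energy losses move the dijet distribution towards larger impact parameters $b$. He also
estimated the suppression of dimuons from $B$ decays. As no theory of coherent radiation by
massive quarks was available, he took incoherent radiation as an upper limit on the loss.

The underlying BDMPS-Z spectrum~\cite{bdmps,zakharov} is now much better understood. It is
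known order by order in opacity~\cite{glv}, in the harmonic oscillator approximation for any
density profile~\cite{arnold}, and in expansions that join these regimes~\cite{ioe,itt}. It
has been computed numerically to all orders~\cite{numerics}. Closest to our method,
Rodr\'iguez Calvo~\cite{poisson} recently wrote the massless spectrum for the Yukawa potential
as an average over a Poisson gas of Gaussian centres, which he evaluated by Monte Carlo.
Closest to our application, Arleo and Falmagne~\cite{af} related different centralities and
azimuthal angles by a scaling law. That law rests on the oscillator spectrum, which has a
single energy scale. A screened Coulomb interaction does not obey it exactly.

For heavy quarks a reduction of the loss by the dead cone was expected~\cite{dk}. Detailed
studies~\cite{dg,asw,ps} gave a more complicated picture, and Aurenche and Zakharov~\cite{az}
showed that in a finite plasma a heavy quark can radiate {\it more} than a light one. To our
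knowledge, no general limit on this enhancement is known.

Here we treat both problems without expanding in opacity or choosing a potential. The tool is
a representation of the spectrum by a random walk in {\it four} transverse dimensions,
Eq.~(\ref{master}). The main results are the bounds (\ref{central}) on the impact parameter
dependence and the optimal bound (\ref{two}) on the mass effect.

We work in the standard framework of soft, independently emitted gluons, with fixed coupling,
no thermal gluon mass, and no kinematic cut on the gluon energy or transverse momentum. A jet
is represented by its leading parton. Equations (\ref{spec})--(\ref{R}) define this framework,
and our statements are exact within it.

\section{Hard jet production and impact parameter}

Let a parton of energy $E$, mass $M$ and colour charge $C_R$ be produced at $t=0$. Put
$\theta=M/E$, $\tau=t_2-t_1$ and $a=\theta^2\tau/2$. The induced spectrum
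is~\cite{zakharov,asw,itt}
\begin{equation}\label{spec}
\omega\frac{dI_\theta}{d\omega}=\frac{2\alpha_sC_R}{\omega^2}\,{\rm Re}
\int_0^\infty\! dt_1\int_{t_1}^\infty\! dt_2\;e^{-ia\omega}\,
\nabla_x\!\cdot\!\nabla_y\,[K-K_0](x,t_2;y,t_1)\Big|_{x=y=0}.
\end{equation}
Here $K$ is the propagator of the two-dimensional equation
\begin{equation}\label{schr}
\partial_tK=\Big[\frac{i\nabla^2}{2\omega}-v(|x|,t)\Big]K,\qquad
v(|x|,t)=\int d^2q\;\C(q,t)\,(1-e^{iq\cdot x}),
\end{equation}
$K_0$ is its vacuum value, and $\C\ge0$ is the elastic rate of the gluon. We assume that
\begin{equation}\label{ass}
\C\ \mbox{is a non-increasing function of }|q|,\qquad
\int dt\,\sqrt t\int d^2q\,|q|\,\C(q,t)<\infty .
\end{equation}
This covers the Yukawa rate $\propto(q^2+\mu^2)^{-2}$ and the thermal rate
$\propto q^{-2}(q^2+m_D^2)^{-1}$ in a finite static or expanding plasma. The oscillator
$v=\hat qr^2/4$, with $\hat q=\int d^2q\,q^2\C$, is the limit of many small kicks.

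For independent emissions the loss $\epsilon$ obeys
$\E\,e^{-\nu\epsilon}=e^{-W_\theta(\nu)}$~\cite{bdms}, with the quenching exponent
\begin{equation}\label{W}
W_\theta(\nu)=\int_0^\infty d\omega\,f(\omega)\;\omega\frac{dI_\theta}{d\omega},\qquad
f(\omega)=\frac{1-e^{-\nu\omega}}{\omega}.
\end{equation}
If the initial yield above a threshold $p$ falls as $p^{-n}$, the suppression factor is
\begin{equation}\label{R}
R(p)=\big\langle(1+\epsilon/p)^{-n}\big\rangle=\big\langle e^{-W_\theta(g/p)}\big\rangle .
\end{equation}
The last average runs over nuclear geometry, over a fixed mixture of parton species, and over
$g>0$ with weight $g^{n-1}e^{-g}/\Gamma(n)$. For a back-to-back pair with a threshold on its
mean momentum, $W(\nu)$ is replaced by the sum of the two exponents at $\nu/2$. All
inequalities below for $R$ hold for such pairs too.

\medskip\noindent{\it The spectrum as a random walk.}
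Define, for $q\in\mathbb{R}^4$,
\begin{equation}
\rho(q,t)=-\frac1\pi\,\frac{\partial\C}{\partial q^2}\ \ge\ 0 ,
\end{equation}
understood as a measure if $\C$ has jumps. Integration over two components of $q$ gives
$\pi\int_{q^2}^\infty\rho\,dq'^2=\C(q)$. By rotational symmetry, therefore,
\begin{equation}\label{v4}
v(|x|,t)=\int d^4q\,\rho(q,t)\,(1-e^{iq\cdot x})\qquad\mbox{for all }x\in\mathbb{R}^4 .
\end{equation}
Integration by parts gives $\int d^4q\,|q|^m\rho=(1+m/2)\int d^2q\,|q|^m\C$.

Let $(s_j,q_j)$ be a Poisson process of kicks in $t_1<s_j<t_2$, with intensity
$\rho\,ds\,d^4q$. Let $P(t)=\sum_{s_j<t}q_j$, let $\bar P$ be its time average over
$(t_1,t_2)$, and put
\begin{equation}\label{B}
B=\frac12\int_{t_1}^{t_2}|P(t)-\bar P|^2dt=\frac12\sum_{j,k}\Gamma_{jk}\,q_j\cdot q_k .
\end{equation}
The symmetric matrix is $\Gamma_{jk}=(s_j-t_1)(t_2-s_k)/\tau$ for $s_j\le s_k$.

For a radial function $\psi$ one has the familiar identity
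$\nabla_2^2(x_i\psi)=x_i(\psi''+3\psi'/r)=x_i\nabla_4^2\psi$. Denote by $K^{(4)}$ the
propagator of (\ref{schr}) in four dimensions. The explicit free propagators satisfy
$\partial_{y_i}K_0|_{y=0}=2\pi x_iK_0^{(4)}(x;0)$. By the identity, the same relation holds for
each term of the Dyson series. Hence
\[
\nabla_x\!\cdot\!\nabla_yK\big|_{x=y=0}=4\pi K^{(4)}(0;0),\qquad
4\pi K_0^{(4)}(0;0)=-\frac{\omega^2}{\pi\tau^2}.
\]
Suppose first that the total rate is finite. In (\ref{v4}) the first term supplies the Poisson
normalization and the second shifts the momentum by $q$. Since
$\int|k+P|^2dt=\tau|k+\bar P|^2+2B$, the Dyson series sums to
\[
K^{(4)}(0;0)=\E\int\frac{d^4k}{(2\pi)^4}\,e^{-\frac{i}{2\omega}\int|k+P|^2dt}
=K_0^{(4)}(0;0)\;\E\,e^{-iB/\omega}.
\]
If the total rate is infinite, $\sum|q_j|$ is still finite almost surely by (\ref{ass}). An
infrared regulator can then be removed by dominated convergence. Substitution in (\ref{spec})
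gives
\begin{equation}\label{master}
\omega\frac{dI_\theta}{d\omega}=\M\Big[\cos a\omega-\cos\Big(a\omega+\frac B\omega\Big)\Big],
\qquad
\M[h]\equiv\frac{2\alpha_sC_R}{\pi}\iint\limits_{0<t_1<t_2}\frac{dt_1dt_2}{\tau^2}\;\E\,h .
\end{equation}
A phase of the form (\ref{B}) is well known from the Landau--Pomeranchuk effect in
QED~\cite{qed}, where it multiplies a product of velocities. The passage to four dimensions
removes that product and leaves the positive weight $\M$.

These integrals converge absolutely. By the triangle inequality,
$\sqrt{2B}\le\sum|q_j|\sqrt{\Gamma_{jj}}$. For a kick at time $s$ we have
$\Gamma_{jj}\le s-t_1$, so $\iint\tau^{-2}\sqrt{\Gamma_{jj}}\,dt_1dt_2\le2\sqrt s$. Thus
$\M[\sqrt B]<\infty$ by (\ref{ass}). The bracket in (\ref{master}) is at most
$\sqrt{2B/\omega}$ in modulus, and $\int f\omega^{-1/2}d\omega=2\sqrt{\pi\nu}$. We may
therefore exchange $\M$ with the integral in (\ref{W}).

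As a check, take a single kick in a uniform medium of length $L$, with
$\C\to\hat q_0/\pi q^4$ at large $q$. For $\theta=0$ and large $\omega$, Eq.~(\ref{master})
gives the known tail $\alpha_sC_R\hat q_0L^2/4\omega$~\cite{itt}.

\medskip\noindent{\it Dependence on the density.}
In the rest of this section $\theta=0$, and we drop the index. The spectrum
$\M[1-\cos(B/\omega)]$ is then non-negative. The substitution $\zeta=B/\omega$ gives
\[
W(\nu)=\int_0^\infty d\zeta\,\frac{1-\cos\zeta}{\zeta}\;\M\big[1-e^{-\nu B/\zeta}\big].
\]
Now $\Gamma_{jk}$ is the covariance of each component of a four-dimensional Brownian bridge
$\beta(t)$ that vanishes at $t_1$ and $t_2$. So
$e^{-yB}=\E_\beta\exp[i\sqrt y\sum q_j\cdot\beta(s_j)]$. Averaging over the Poisson kicks with
(\ref{v4}), we obtain
\begin{equation}\label{FK}
W(\nu)=\int_0^\infty d\zeta\,\frac{1-\cos\zeta}{\zeta}\;\M\big[1-e^{-X}\big],\qquad
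X=\int_{t_1}^{t_2}v\Big(\sqrt{\nu/\zeta}\,|\beta(t)|,\,t\Big)dt\ \ge0,
\end{equation}
where the expectation in $\M$ is now over $\beta$. Every factor is non-negative. In particular,
$W$ is an increasing and concave functional of $v$.

The term of order $N$ in opacity, $W^{(N)}$, is obtained by replacing $1-e^{-X}$ with
$-(-X)^N/N!$. The Taylor polynomials of $1-e^{-X}$ lie alternately above and below it. Hence,
whenever the terms are finite,
\begin{equation}\label{alt}
\sum_{N=1}^{2m}W^{(N)}\ \le\ W\ \le\ \sum_{N=1}^{2m-1}W^{(N)},\qquad m=1,2,\dots
\end{equation}
This does not require the series to converge. The function $(1-e^{-X})/X$ is convex, so
Jensen's inequality, with the measure in (\ref{FK}) weighted by $X$, also gives
\begin{equation}\label{jensen}
W^{(1)}\,\frac{1-e^{-c}}{c}\ \le\ W\ \le\ W^{(1)},\qquad c=\frac{2|W^{(2)}|}{W^{(1)}} .
\end{equation}

We next compare a change of density with a change of energy scale. For $k\ge1$,
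\begin{equation}\label{vk}
v(\sqrt k\,r,t)\le k\,v(r,t).
\end{equation}
Indeed, the angular average in (\ref{v4}) is $h(|q|r)$, with $h(z)=1-2J_1(z)/z$. It suffices to
show that $h/z^2$ decreases, that is, $h-zh'/2\ge0$. The Bessel recurrences and
$1=J_0+2J_2+2J_4+\dots$ give
\[
h-\tfrac12zh'=1-J_0-2J_2=2(J_4+J_6+\dots)=1+J_0-4J_1/z .
\]
For $z\le7$ each term of the series is non-negative, since the first positive zero of $J_4$ is
$7.58\ldots$ and the zeros increase with the order. For $z>7$ the last form exceeds
$1-0.41-4/7>0$.

Write $W(\lambda,\nu)$ for the exponent when $\C$ is multiplied by $\lambda$. For $k\ge1$ we
then have
\begin{equation}\label{chain}
W(\lambda,\nu)\ \le\ W(\lambda,k\nu)\ \le\ W(k\lambda,\nu)\ \le\ k\,W(\lambda,\nu).
\end{equation}
The first step is positivity of the spectrum. The second is (\ref{vk}) inserted in (\ref{FK}).
The third is $1-e^{-kX}\le k(1-e^{-X})$.

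\medskip\noindent{\it Dependence on the impact parameter.}
Let the plasma have a single local scale, $\C=T^{-1}\C_0(q/T)$, with any shape $\C_0$ allowed by
(\ref{ass}). Let it expand longitudinally~\cite{bjorken} with an elliptic profile,
\begin{equation}\label{geom}
T^3(x,t)=\frac{\eta(b)}{t}\,F\Big(\frac{x_1}{L_1(b)},\frac{x_2}{L_2(b)}\Big).
\end{equation}
Here $F\ge0$ is any bounded, rotationally symmetric function of compact support, and $\eta$ is
proportional to the multiplicity per unit area. The production vertex $Y$ has any rotationally
symmetric, $b$-independent distribution in the scaled coordinates. The azimuth $\phi$ is
uniform. We assume that $\eta$, $L_1$ and $L_2$ do not increase with $b$. For nuclei of radius
$R_A$ one may take $L_1=R_A-b/2$ and $L_2=(R_A^2-b^2/4)^{1/2}$.

In the scaled coordinates the parton moves along $Y+\xi\hat e$, with $|\hat e|=1$, $\xi=t/L$ and
$L^{-2}=L_1^{-2}\cos^2\phi+L_2^{-2}\sin^2\phi$. It sees the temperature $T=T_*u(\xi)$, where
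$T_*^3=\eta/L$ and $u^3=F(Y+\xi\hat e)/\xi$. By symmetry, the distribution of the function $u$
depends on neither $b$ nor $\phi$. The same is true jointly for a back-to-back pair.

Measure times in units of $L$ and kicks in units of $T_*$. The weight $dt_1dt_2/\tau^2$ is
unchanged, the intensity of kicks gains a factor $T_*L$, and $B$ gains a factor $T_*^2L$. Thus
\begin{equation}\label{scal}
W=W_u(\chi,\nu\Omega),\qquad \chi=\eta^{1/3}L^{2/3},\qquad \Omega=\eta^{2/3}L^{1/3},
\end{equation}
where $W_u(\lambda,\nu)$ is the exponent for the profile $u$.

Take $b<b'$, and mark the quantities at $b'$ by a prime. Put $\sigma=\eta/\eta'$, and let
$\kappa_-\le\kappa_+$ be the two ratios $L_i/L_i'$. At every $\phi$ the ratio $\kappa=L/L'$ lies
between $\kappa_-$ and $\kappa_+$. Also $\chi/\chi'=\sigma^{1/3}\kappa^{2/3}\ge1$ and
$\chi\Omega/\chi'\Omega'=\sigma\kappa$. So (\ref{chain}) gives
\[
W_u(\chi',\sigma\kappa_-\nu\Omega')\ \le\ W_u(\chi,\nu\Omega)\ \le\
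\sigma^{1/3}\kappa_+^{2/3}\,W_u(\chi',\sigma^{2/3}\kappa_+^{1/3}\nu\Omega').
\]
Insert this in (\ref{R}) and use $\langle Z^k\rangle\ge\langle Z\rangle^k$ for $k\ge1$. We obtain
our first main result:
\begin{equation}\label{central}
\boxed{\ \Big[R\Big(\frac{p}{\sigma^{2/3}\kappa_+^{1/3}},\,b'\Big)\Big]^{\sigma^{1/3}\kappa_+^{2/3}}
\ \le\ R(p,b)\ \le\ R\Big(\frac{p}{\sigma\kappa_-},\,b'\Big).\ }
\end{equation}
Only ratios of sizes and of multiplicity densities appear. The coupling, the elastic rate and
the profile $F$ have dropped out.

For $\kappa_+=\kappa_-$ each side is attained in a limit. The right side is an equality for the
oscillator, where (\ref{vk}) is an equality. It is then the scaling law of Ref.~\cite{af} with
path-length exponent one. That law is therefore a strict one-sided bound for every rate in our
class. The left side is an equality at first order in opacity.

The same proof compares two directions at one $b$. With $\kappa=L_2/L_1\ge1$, the in-plane and
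out-of-plane factors obey
\[
R_{\rm in}(p/\kappa^{1/3})^{\kappa^{2/3}}\le R_{\rm out}(p)\le R_{\rm in}(p/\kappa).
\]
To first order in $e=(L_2-L_1)/(L_2+L_1)$ we have $\kappa=1+2e$ and
$4v_2=\ln(R_{\rm in}/R_{\rm out})$. The elliptic anisotropy is therefore confined to
\begin{equation}\label{v2}
\frac12\,\frac{\partial\ln R}{\partial\ln p}\ \le\ \frac{v_2}{e}\ \le\
\frac16\,\frac{\partial\ln R}{\partial\ln p}+\frac13\ln\frac1R .
\end{equation}
The lower end is the relation proposed as an equality in Ref.~\cite{af}. A related approximate
link between $v_2/e$ and jet suppression is discussed in Ref.~\cite{mpt}.

\medskip\noindent{\it The shift of the dijet distribution.}
The selection in Ref.~\cite{lokhtin} puts a threshold on each jet separately. To treat it we
need the ordering of the losses themselves. For this paragraph and the next two, assume also
that $\C$ is convex in $q^2$, as the Yukawa and thermal rates are. Then $\rho$ decreases with
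$|q|$. Given the times of finitely many kicks, the vector ${\bf q}=(q_1,q_2,\dots)$ is
distributed as a mixture of uniform laws on products of centred balls. Anderson's
theorem~\cite{anderson} states that a uniform law on a symmetric convex body gives a symmetric
convex set at least as much probability as any translate of that set.

Write $B=\|A{\bf q}\|^2$, with $A$ the linear map in (\ref{B}). Additional independent kicks
change this to $\|A{\bf q}+y\|^2\ge\|A({\bf q}+{\bf q}_0)\|^2$, where $A{\bf q}_0$ is the
projection of $y$ on the range of $A$. By Anderson's theorem they cannot increase
${\rm Prob}(B\le c)$ for any $c$. An infinite total rate is reached through
$\min(\rho,\Lambda)$ with $\Lambda\to\infty$. The mean number of gluons harder than $\omega$,
\[
N(\omega)=\M\Big[\int_0^{B/\omega}\frac{1-\cos\zeta}{\zeta}\,d\zeta\Big],
\]
therefore increases when scatterings are added. The gluon energies can be generated as
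$N^{-1}(\gamma_j)$ from one Poisson process $\{\gamma_j\}$ of unit rate. In this construction
$\epsilon$ increases with $\chi$ event by event, and it is proportional to $\Omega$. A collisional
loss $dE/dt\propto T^2$ is also proportional to $\Omega$.

Since $\chi$ and $\Omega$ do not increase with $b$, neither do the losses of the two jets. The
fraction of dijets that pass any lower thresholds is thus a non-decreasing function of $b$, for
an arbitrary initial spectrum. Weighting a distribution by a non-decreasing function cannot
reduce the probability of any upper tail. Hence {\it quenching can move the mean and every
quantile of $dN^{dijet}/db$ only towards larger $b$}. In the geometry (\ref{geom}) this proves the
effect found in Ref.~\cite{lokhtin}, with fluctuations of the radiative loss and all orders in
opacity included.

The shift and the upper bound in (\ref{central}) also hold if the plasma forms at a fixed time
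$\tau_0>0$. The scaled time $\tau_0/L$ is earlier in the more central collision, and this only
adds scatterings. The lower bound in (\ref{central}) uses $\tau_0=0$.

\section{Heavy quark and high mass dimuon production}

We now restore the mass, with $\theta$ held fixed during the passage. The medium is arbitrary,
subject only to (\ref{ass}). By (\ref{master}), $W_\theta=\M[w(a)]$, where
\[
w(a)=\int_0^\infty d\omega\,f(\omega)\Big[\cos a\omega-\cos\Big(a\omega+\frac B\omega\Big)\Big].
\]
The idea is to compare this with the same integral at negative $a$, that is, at negative $M^2$.
The addition formula for the cosine gives
\begin{equation}\label{refl}
w(a)+w(-a)=2\int_0^\infty d\omega\,f(\omega)\cos a\omega\,\Big(1-\cos\frac B\omega\Big).
\end{equation}
For $a\ge0$, $w(-a)$ is the real part of the integral of
$f(\omega)e^{ia\omega}(1-e^{-iB/\omega})$. This function is analytic in the first quadrant of
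$\omega$. All three exponentials have modulus at most one there, so it is bounded near zero and
is $O(|\omega|^{-2})$ at infinity. Rotation of the contour to $\omega=iy$ gives
\begin{equation}\label{neg}
w(-a)=\int_0^\infty dy\,\frac{1-\cos\nu y}{y}\,e^{-ay}\,(1-e^{-B/y}),
\qquad 0\le w(-a)\le w(0).
\end{equation}
Together, (\ref{refl}) and (\ref{neg}) split the mass effect into a gain and a loss,
$W_\theta=W_0+G-H$, with
\begin{align*}
G&=\M\Big[\int_0^\infty dy\,\frac{1-\cos\nu y}{y}\,(1-e^{-ay})(1-e^{-B/y})\Big],\\
H&=2\M\Big[\int_0^\infty d\omega\,f(\omega)\,(1-\cos a\omega)\Big(1-\cos\frac B\omega\Big)\Big].
\end{align*}
Evidently $H\ge0$, and $0\le G\le W_0$ by (\ref{neg}) at $a=0$. This proves our second main
result:
\begin{equation}\label{two}
\boxed{\ W_\theta(\nu)\ \le\ 2\,W_0(\nu)\quad\mbox{for all $\theta$ and all $\nu>0$.}\ }
\end{equation}
By (\ref{alt}), the full massive exponent is then also at most twice the massless exponent at
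first order in opacity.

Now compare a heavy quark $Q$, a massless quark $q$ and a gluon $g$ with the same production
points and spectral index $n$. The gluon exponent is $(C_A/C_F)W_0=\frac94W_0$. Equations
(\ref{R}) and (\ref{two}), with $\langle Z^2\rangle\ge\langle Z\rangle^2$, give
\begin{equation}\label{RQ}
R_Q\ \ge\ R_q^{\,2},\qquad R_Q\ \ge\ R_g .
\end{equation}
The mass may reverse the order of heavy and light quarks, but never that of heavy quarks and
gluons.

The bounds (\ref{RQ}) also apply to $b\bar b$ pairs with a threshold on the mean momentum. For
collinear fragmentation and decay, and to first order in $\epsilon/p$, the dimuon mass is
proportional to this momentum. To that accuracy, (\ref{RQ}) limits the radiative suppression of
high mass dimuons with coherence fully included. Collisional loss and detector acceptance would
have to be added separately.

\medskip\noindent{\it The constant two is optimal.}
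Take any rate with $0<\int t\,\hat q(t)\,dt<\infty$, and consider the mean loss
$\Delta E_\theta=\lim_{\nu\to0}W_\theta/\nu$. Cross terms in (\ref{B}) average to zero, so
$\E B=\int\hat q(s)\,(s-t_1)(t_2-s)\,ds/\tau$. For fixed $s$, the integral of
$(s-t_1)(t_2-s)/\tau^3$ over $0<t_1<s<t_2$ is $s/2$. Since
$\int_0^\infty[1-\cos(B/\omega)]\,d\omega=\pi B/2$,
\begin{equation}\label{sum}
\Delta E_0=\frac\pi2\,\M[B]=\frac{\alpha_sC_R}{2}\int_0^\infty t\,\hat q(t)\,dt .
\end{equation}
This is the known oscillator value~\cite{bdmps,sw}. It receives no correction beyond first order
in opacity, in analogy with Bell's sum rule in QED~\cite{bell}.

For $\theta>0$, divide (\ref{refl}) by $\nu$. The right side is then bounded by $\pi B$, because
$f\le\nu$. By (\ref{neg}), $w(-a)/\nu\le\min(\pi B/2,\ \nu/2a^2)$. Dominated convergence gives
\begin{equation}\label{mean}
\Delta E_\theta=2\M\Big[\int_0^\infty d\omega\,\cos a\omega\,\Big(1-\cos\frac B\omega\Big)\Big]
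=\pi\,\M\Big[B\;j\big(\theta\sqrt{2\tau B}\,\big)\Big],
\end{equation}
where $j(z)=2J_1(z)/z$. To check the last step, note that both integrands of $\M$, with their
prefactors, have the Laplace transform $\pi(1-e^{-B/y})$ in $a$. As $|j|\le1$ and $j(0)=1$,
dominated convergence gives
\begin{equation}\label{double}
\lim_{\theta\to0^+}\Delta E_\theta=2\,\Delta E_0 .
\end{equation}
So no constant below two is possible in (\ref{two}), for any such medium.

There is no discontinuity in $R$, since $W_\theta\to W_0$ as $\theta\to0$ at fixed $\nu$. The
limits $\nu\to0$ and $\theta\to0$ simply do not commute. Parametrically, the extra energy in
(\ref{double}) is carried by gluons with $\omega\sim1/\theta^2L$. These are soft only for
$E\ll M^2L$, so we do not claim that bottom quarks at the LHC saturate the bound.

\medskip\noindent{\it Comparison with incoherent radiation.}
Equation (\ref{mean}) also controls large masses. We have
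$|j(z)|\le j_*(z)\equiv\min(1,2z^{-3/2})$, because $z(J_1^2+Y_1^2)$ decreases~\cite{watson} and is
below one at $z=3/2<2^{2/3}$. The function $\Phi(B)=Bj_*(\theta\sqrt{2\tau B})$ is concave and
vanishes at zero, so it is subadditive. The average of $B$ over the directions of the kicks is
$\sum B_k$, with $B_k=\Gamma_{kk}q_k^2/2$. Hence $\E\Phi(B)\le\E\sum\Phi(B_k)$.

In each term extend the $t_1$ integral to $-\infty$ and put $s_k-t_1=y\tau$. Then
$dt_1dt_2=\tau\,d\tau\,dy$ and $B_k=\tau y(1-y)q_k^2/2$, so
\[
\iint\frac{dt_1dt_2}{\tau^2}\,\Phi(B_k)
=\frac{|q_k|}{2\theta}\int_0^1\!\sqrt{y(1-y)}\,dy\int_0^\infty\! j_*\,dz
=\frac{\pi|q_k|}{16\,\theta}\cdot3\cdot2^{2/3}.
\]
The same calculation with $j$ in place of $j_*$, for which $\int j\,dz=2$, describes isolated
scatterings and defines the incoherent loss. We conclude that
\begin{equation}\label{inc}
\Delta E_\theta\le\min\big(2\,\Delta E_0,\ 2.4\,\Delta E_{\rm inc}\big),\qquad
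\Delta E_{\rm inc}=\frac{3\pi\alpha_sC_F}{8}\,\frac EM\int dt\int d^2q\,|q|\,\C .
\end{equation}
The second bound does not involve $\hat q$, so it is uniform in an ultraviolet cut on a Coulomb
tail. It has the form $dE/dx\propto E$ taken as an upper limit in Ref.~\cite{lokhtin}. Its
constant is not claimed to be optimal.

We have not proved that the massive spectrum is non-negative at every $\omega$. The inequalities
do not need this, if $R$ is defined by the last expression in (\ref{R}).

\section{Conclusion}

For any elastic rate that decreases with momentum transfer, the soft induced gluon spectrum is
an average over a four-dimensional random walk with a positive weight. This turns several
model-dependent observations into inequalities valid at any opacity.

In a longitudinally expanding elliptic plasma, the dependence of jet suppression on impact
parameter lies between the oscillator scaling law and a thin-plasma law,
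Eq.~(\ref{central}). For rates convex in $q^2$, the shift of dijets towards peripheral collisions
follows for any initial spectrum. In an arbitrary medium, the quark mass can at most double the
quenching exponent, and this limit cannot be lowered.

A violation of these bounds could not be repaired by adjusting the coupling, the screening mass
or the density. It would point to physics left out here, such as kinematic limits, collisional
loss or the internal structure of jets, or, for (\ref{central}) and (\ref{v2}), to a departure
from the single-scale plasma (\ref{geom}).

\begin{thebibliography}{99}
\bibitem{lokhtin} I.P.~Lokhtin, {\it Diagnostics of quark-gluon plasma in ultrarelativistic heavy
ion collisions by hard QCD-processes}, XV Int. Seminar on High Energy Physics Problems, Dubna
(2000).
\bibitem{bdmps} R.~Baier, Yu.L.~Dokshitzer, A.H.~Mueller, S.~Peign\'e, D.~Schiff, Nucl. Phys.
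B483 (1997) 291; B484 (1997) 265.
\bibitem{zakharov} B.G.~Zakharov, JETP Lett. 63 (1996) 952; 65 (1997) 615.
\bibitem{glv} M.~Gyulassy, P.~L\'evai, I.~Vitev, Nucl. Phys. B594 (2001) 371; U.A.~Wiedemann,
Nucl. Phys. B588 (2000) 303.
\bibitem{arnold} P.~Arnold, arXiv:0808.2767.
\bibitem{ioe} Y.~Mehtar-Tani, arXiv:1903.00506.
\bibitem{itt} J.H.~Isaksen, A.~Takacs, K.~Tywoniuk, arXiv:2206.02811.
\bibitem{numerics} C.~Andr\'es, F.~Dom\'inguez, M.~Gonz\'alez Mart\'inez, arXiv:2011.06522;
M.~Leit\~ao, J.G.~Milhano, A.~Soto-Ontoso, arXiv:2606.26039.
\bibitem{poisson} M.~Rodr\'iguez Calvo, arXiv:2611.11606.
\bibitem{af} F.~Arleo, G.~Falmagne, arXiv:2212.01324.
\bibitem{dk} Yu.L.~Dokshitzer, D.E.~Kharzeev, Phys. Lett. B519 (2001) 199.
\bibitem{dg} M.~Djordjevic, M.~Gyulassy, arXiv:nucl-th/0310076.
\bibitem{asw} N.~Armesto, C.A.~Salgado, U.A.~Wiedemann, Phys. Rev. D69 (2004) 114003.
\bibitem{ps} S.~Peign\'e, A.V.~Smilga, arXiv:0810.5702.
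\bibitem{az} P.~Aurenche, B.G.~Zakharov, arXiv:0907.1918.
\bibitem{bdms} R.~Baier, Yu.L.~Dokshitzer, A.H.~Mueller, D.~Schiff, JHEP 09 (2001) 033.
\bibitem{qed} L.D.~Landau, I.Ya.~Pomeranchuk, Dokl. Akad. Nauk SSSR 92 (1953) 535, 735;
R.~Blankenbecler, S.D.~Drell, Phys. Rev. D53 (1996) 6265.
\bibitem{bjorken} J.D.~Bjorken, Phys. Rev. D27 (1983) 140.
\bibitem{mpt} Y.~Mehtar-Tani, D.~Pablos, K.~Tywoniuk, arXiv:2402.07869.
\bibitem{anderson} T.W.~Anderson, Proc. Amer. Math. Soc. 6 (1955) 170.
\bibitem{sw} C.A.~Salgado, U.A.~Wiedemann, Phys. Rev. Lett. 89 (2002) 092303.
\bibitem{bell} J.S.~Bell, Nucl. Phys. 8 (1958) 613.
\bibitem{watson} G.N.~Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed.
(Cambridge, 1944), \S13.74.
\end{thebibliography}

\end{document}
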